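# A short proof of the Huynh–Xie theorem on Ahlfors currents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huynh and Xie constructed an entire curve whose Ahlfors and Nevanlinna currents lie in infinitely many cohomology classes and have every type of Siu decomposition with nonzero singular part. We show that the curve
$$z\longmapsto\Big(z \bmod \mathbb Z[i],\ \sum_{k\ge1}\frac{2^{-k}}{z-a_k}\Big)\in \mathbb C/\mathbb Z[i]\times\mathbb P^1$$
has these properties for suitable poles $a_k$. One application of the Poincaré–Lelong formula reduces the computation of its currents to counting poles.

## 1. Introduction

Let $(X,\omega)$ be a compact Hermitian manifold and $f:\mathbb C\to X$ a nonconstant holomorphic map. Write $D_r=\{|z|<r\}$, and let $L(r)$ be the length of $f|_{\partial D_r}$. For a smooth $(1,1)$-form $\varphi$ on $X$, put
$$A_r(\varphi)=\int_{D_r}f^*\varphi,\qquad N_r(\varphi)=\int_1^r A_t(\varphi)\,\frac{dt}{t}.$$
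A current $T$ is an *Ahlfors current* of $f$ if, along some sequence of radii tending to infinity,
$$\frac{A_r}{A_r(\omega)}\to T\quad\text{and}\quad \frac{L(r)}{A_r(\omega)}\to0 .$$
It is a *Nevanlinna current* of $f$ if, along some such sequence,
$$\frac{N_r}{N_r(\omega)}\to T\quad\text{and}\quad \frac1{N_r(\omega)}\int_1^rL(t)\,\frac{dt}{t}\to0 .$$
We say that $f$ **generates** $T$ if all four limits hold along one sequence.

These currents are closed and positive, with mass $T(\omega)=1$. On a surface, Siu's theorem [9] writes such a current uniquely as
$$T=\sum_{j\in J}c_j[C_j]+T_{\rm diff}.$$
Here the $C_j$ are at most countably many distinct irreducible curves, and $c_j>0$. The *diffuse part* $T_{\rm diff}$ is closed and positive, with zero generic Lelong number along every curve. The *type* of $T$ records $|J|$ and whether $T_{\rm diff}=0$.

**Theorem HX** (Huynh–Xie [7, Theorems 1.3 and 1.4, Remark 1.5]). *There is an entire curve in a projective surface such that:*

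1. *it has infinitely many cohomologically different Ahlfors currents;*
2. *it has Ahlfors currents of every type with $|J|\in\{1,2,\dots,\infty\}$.*

*The same holds for its Nevanlinna currents.*

In particular, the singular and diffuse parts can both be nonzero, which answers a question of Brunella [2].

### Previous proofs and results

The proof in [7] uses a Weierstrass product whose zeros lie on a perturbed lattice. It needs upper and lower bounds for this product, obtained from lattice symmetries and Stirling's formula. These are followed by area estimates on large discs, on small discs and near horizontal curves, and then by an analysis of the types case by case.

Three later papers go further by inductive holomorphic approximation.

- Xie [11] constructed a curve in a product of two elliptic curves that produces the normalized integration currents on all fibres of both projections.
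- Wu and Xie [10] obtained all types on the product of $\mathbb P^1$ and an elliptic curve, including $J=\varnothing$. They can prescribe the numbers of rational and elliptic components, and their coefficients.
- Chen, Fornæss and Xie [3] proved that, on a compact manifold with the Runge approximation property on discs, one entire curve produces all Ahlfors currents. Their construction also recovers the earlier results on Siu decompositions of Ahlfors currents. It uses Mergelyan's theorem for manifold-valued maps and conformal maps of dumbbell domains.

### The new result

Let $E=\mathbb C/\mathbb Z[i]$, with projection $p:\mathbb C\to E$. On $X=E\times\mathbb P^1$ take $\omega=\alpha+\beta$, where
$$\alpha=\frac i2\,dz\wedge d\bar z,\qquad \beta=\frac{i}{2\pi}\,\frac{dw\wedge d\bar w}{(1+|w|^2)^2}.$$
Both factors have area $1$. Let $H$ and $F_x$ be the currents of integration on $E\times\{0\}$ and $\{x\}\times\mathbb P^1$. For $a\in\mathbb C$, write $F_a$ for $F_{p(a)}$. For a finite positive measure $\nu$ on $E$, put
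$$V_\nu=\int_E F_x\,d\nu(x).$$
This current has mass $\nu(E)$.

Given distinct complex numbers $a_k\to\infty$, define
$$h(z)=\sum_{k\ge1}\frac{2^{-k}}{z-a_k},\qquad f=(p,h):\mathbb C\to X. \tag{1}$$
The function $h$ is meromorphic on $\mathbb C$, with simple poles exactly at the $a_k$. Thus $f$ is an entire curve.

**Theorem.** *The poles $a_k$ can be chosen so that $f$ generates $sH+V_\nu$ for every $s\ge0$ and every measure $\nu\ge0$ on $E$ with $s+\nu(E)=1$.*

**Deduction of Theorem HX.** The curve generates $sH+(1-s)F_0$ for every $s\in[0,1]$. This current takes the value $s$ on the closed form $\alpha$. So we obtain a continuum of cohomology classes.

If $\nu$ is Lebesgue measure, then $V_\nu$ is the smooth form $\alpha$, by Fubini's theorem. Hence $f$ generates
$$\sum_{j\in J}c_jF_{x_j}+c\,\alpha$$
for any at most countable family of distinct points $x_j\in E$ and any $c_j>0$, $c\ge0$ with $c+\sum c_j=1$. A smooth form has zero Lelong numbers, so this expression is the Siu decomposition, with diffuse part $c\,\alpha$. Every type therefore occurs, including the purely diffuse one. ∎

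What is new is the curve (1) and the direct computation of its currents. The proof, in Sections 2 and 3, needs no minimum-modulus estimate and no approximation theorem for holomorphic maps, and it treats all types at once. It uses no result of [3, 7, 10, 11]. We do not reprove the universality theorem of [3] or the result of [10] on several elliptic components.

The geometric picture comes from [7]: a curve stays near a section of a ruled surface, and each excursion away from the section contributes one fibre. It resembles the smoothing of combs in algebraic geometry [8, II.7]. Visiting a countable dense set of targets at larger and larger scales is Birkhoff's device [1], also used in [3, 10, 11].

## 2. Counting poles computes the current

We use the Poincaré–Lelong formula [5, Ch. III, §2], [6, Ch. 3, §2]. It says that if $\Phi\not\equiv0$ is meromorphic on a connected complex manifold, then $\frac i\pi\partial\bar\partial\log|\Phi|$ is the current of integration on the divisor of $\Phi$.

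**Lemma.** *Let $f$ be given by (1), with arbitrary distinct poles $a_k\to\infty$. For each smooth $(1,1)$-form $\varphi\ge0$ on $X$ there is a constant $C$ such that, for all $r\ge1$,*
$$\sum_{|a_k|<r-1}F_{a_k}(\varphi)-Cr\ \le\ A_r(\varphi)-\pi r^2H(\varphi)\ \le\ \sum_{|a_k|<r+1}F_{a_k}(\varphi)+Cr .$$

*Proof.* On $\mathbb C\times\mathbb P^1$ put $u(z,w)=\log|1-h(z)/w|$. The Poincaré–Lelong formula gives
$$[\text{graph of }h]=[\mathbb C\times\{0\}]+\sum_k\,[\{a_k\}\times\mathbb P^1]+\frac i\pi\partial\bar\partial u. \tag{2}$$

We first bound $u$ in $L^1$. Fix a point $z$ that is not a pole. On the circle $|w|=\rho$ we have $u^+\le|h(z)|/\rho$. By Jensen's formula, the mean of $u$ on this circle is $\log^+(|h(z)|/\rho)\ge0$. Since $|u|=2u^+-u$, the mean of $|u|$ is at most $2|h(z)|/\rho$. Therefore
$$\int_{\mathbb P^1}|u(z,\cdot)|\,\beta\le\int_0^\infty\frac{2|h(z)|}{\rho}\,\frac{2\rho\,d\rho}{(1+\rho^2)^2}=\pi|h(z)|. \tag{3}$$
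For every $a\in\mathbb C$, splitting the integral at $|z-a|=R$ gives $\int_{D_R}|z-a|^{-1}\alpha\le2\pi R+\pi R$. As $\sum2^{-k}=1$, it follows that
$$\int_{D_R\times\mathbb P^1}|u|\,\alpha\wedge\beta\le3\pi^2R. \tag{4}$$

Now choose smooth cutoff functions $\chi_\pm$ on $\mathbb C$, with $C^2$ norms bounded independently of $r$, such that
$$\mathbf 1_{D_{r-1}}\le\chi_-\le\mathbf 1_{D_r}\le\chi_+\le\mathbf 1_{D_{r+1}}.$$
Let $\chi$ be either one. Pull $\varphi$ back to $\mathbb C\times\mathbb P^1$ and test (2) against $\chi(z)\varphi$.

The form $\partial\bar\partial(\chi\varphi)$ vanishes outside $D_{r+1}\times\mathbb P^1$. Since $X$ is compact, it is bounded by a multiple of $\alpha\wedge\beta$ that does not depend on $r$. By (4), the last term of (2) contributes $O(r)$.

The term $[\mathbb C\times\{0\}]$ contributes $\pi r^2H(\varphi)+O(r)$. Indeed, $\varphi$ has integral $H(\varphi)$ on each unit lattice square of $\mathbb C\times\{0\}$. The function $\chi$ equals $1$ on $\pi r^2+O(r)$ of these squares and vanishes on all but $O(r)$ of the others. Thus
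$$\int_{\mathbb C}\chi\,f^*\varphi=\pi r^2H(\varphi)+\sum_k\chi(a_k)F_{a_k}(\varphi)+O(r).$$
Since $\varphi\ge0$, we have $F_{a_k}(\varphi)\ge0$ and $\int\chi_-f^*\varphi\le A_r(\varphi)\le\int\chi_+f^*\varphi$. The lemma follows. ∎

The lemma requires no separation between the poles. We may therefore pack as many as we like into one unit disc.

## 3. Proof of the Theorem

### Choice of the poles

Let $\mathcal M$ be the set of measures $\nu=\sum_{j=1}^m c_j\delta_{p(x_j)}$, where $m\ge1$, the $c_j$ are positive rationals, and the $x_j$ are distinct points of $\mathbb Q[i]\cap D_1$. Fix one such expression for each $\nu\in\mathcal M$. The set $\mathcal M$ is countable, and it is weakly dense among the finite positive measures on $E$.

For $\nu\in\mathcal M$ and a positive integer $R$, let $S(\nu,R)$ consist of the points
$$R+x_j+qR^{-3}\qquad(1\le j\le m,\quad q=1,\dots,\lfloor\pi e\,c_jR^2\rfloor).$$
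For large $R$ these points are distinct and form a nonempty subset of $\{|z-R|<1\}$. Modulo $\mathbb Z[i]$, each is within $O(1/R)$ of its $x_j$. Since $x\mapsto F_x(\varphi)$ is continuous,
$$\sum_{a\in S(\nu,R)}F_a(\varphi)=\pi eR^2\big(V_\nu(\varphi)+o(1)\big)\qquad(R\to\infty). \tag{5}$$

Let $\nu_1,\nu_2,\dots$ list each element of $\mathcal M$ infinitely often. Put $R_0=1$. Choose integers $R_n$ successively, so large that $S_n=S(\nu_n,R_n)$ is as just described and
$$R_n\ge10R_{n-1},\qquad R_n\ge|S_1|+\dots+|S_{n-1}|.$$
Let $(a_k)$ enumerate $\bigcup_nS_n$, and put $r_n=\sqrt e\,R_n$. The factor $\sqrt e$ will make the Ahlfors and Nevanlinna limits agree.

The sets $S_1,\dots,S_n$ lie inside the circle $|z|=r_n$, and the later sets lie outside it. Every pole is at distance at least $2$ from this circle.

### The limits

Fix $\nu\in\mathcal M$, and let $n\to\infty$ through the indices with $\nu_n=\nu$. Fix $\varphi\ge0$ and put $Q_n=\sum_{a\in S_n}F_a(\varphi)$.

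Apply the Lemma at a radius $t\in[1,r_n]$. The sets before $S_n$ contain at most $R_n$ poles in total, and the sets after it do not contribute. So there is a constant $C'$, independent of $n$ and $t$, such that
$$Q_n\mathbf 1_{\{t\ge R_n+2\}}-C'R_n\ \le\ A_t(\varphi)-\pi t^2H(\varphi)\ \le\ Q_n\mathbf 1_{\{t\ge R_n-2\}}+C'R_n .$$
Evaluate this at $t=r_n$, and also integrate it against $dt/t$ over $[1,r_n]$. Since $\log\frac{r_n}{R_n\pm2}\to\frac12$, we get
$$A_{r_n}(\varphi)=\pi r_n^2H(\varphi)+Q_n+O(R_n),$$
$$N_{r_n}(\varphi)=\tfrac12\pi r_n^2H(\varphi)+\big(\tfrac12+o(1)\big)Q_n+O(R_n\log R_n).$$
By (5), $Q_n/(\pi r_n^2)\to V_\nu(\varphi)$. The forms $\varphi\ge0$ span all smooth $(1,1)$-forms, because a real form becomes positive after adding a large multiple of $\omega$. Hence
$$\frac{A_{r_n}}{\pi r_n^2}\to H+V_\nu,\qquad \frac{2N_{r_n}}{\pi r_n^2}\to H+V_\nu. \tag{6}$$

### The length conditions

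Write $f^*\omega=\lambda^2\alpha$ with $\lambda>0$, so that $L(t)=\int_{|z|=t}\lambda\,|dz|$. On the circle $|z|=r_n$ we have
$$|h'(z)|\le\sum_k2^{-k}|z-a_k|^{-2}\le1 .$$
Thus $\lambda^2\le1+|h'|^2\le2$ there, and $L(r_n)=O(r_n)$. By the Cauchy–Schwarz inequality and (6),
$$\int_1^{r_n}L(t)\,\frac{dt}t=\int_{1<|z|<r_n}\frac{\lambda}{|z|}\,\alpha\le\big(A_{r_n}(\omega)\cdot2\pi\log r_n\big)^{1/2}=O\big(r_n\sqrt{\log r_n}\big).$$
By (6), both $A_{r_n}(\omega)$ and $N_{r_n}(\omega)$ are comparable to $r_n^2$. So both length conditions hold, and $f$ generates
$$T_\nu=\frac{H+V_\nu}{1+\nu(E)}\qquad\text{for every }\nu\in\mathcal M.$$

### Passing to the closure

The weak topology on positive currents of mass $1$ is metrizable. A diagonal choice of radii therefore shows that the set of currents generated by $f$ is closed. Since $\nu\mapsto T_\nu$ is weakly continuous, $f$ generates $T_\nu$ for every finite measure $\nu\ge0$.

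Finally, let $s+\nu(E)=1$. If $s>0$, then $sH+V_\nu=T_{\nu/s}$. If $s=0$, then $V_\nu=\lim_{b\to\infty}T_{b\nu}$. In both cases $f$ generates $sH+V_\nu$. ∎

## 4. Complements

The proof of Theorem HX is complete. The following remarks are not needed for it.

**Growth.** We may also require $\log R_n\ge\nu_n(E)$ in Section 3. Then $D_r$ contains $O(r^2\log r)$ poles. The Lemma gives $A_r(\omega)=O(r^2\log r)$, while $A_r(\omega)\ge A_r(\alpha)=\pi r^2$. So $f$ can be taken of order $2$.

**The Theorem lists all the currents of $f$.** Let $T$ be any Ahlfors or Nevanlinna current of $f$, and let $\varphi=\frac{|w|^2}{1+|w|^2}\,\alpha$. Since $H(\varphi)=F_x(\varphi)=0$, the Lemma gives $A_r(\varphi)=O(r)$. As $A_r(\omega)\ge\pi r^2$, we get $T(\varphi)=0$. So the measure $T\wedge\alpha$ is carried by $E\times\{0\}$.

By Siu's theorem, $T=sH+T'$, where $T'$ is closed and positive and gives no mass to $E\times\{0\}$. Then $T'\wedge\alpha=0$. Positivity forces $T'=\tau\alpha$ for a positive distribution $\tau$, and $dT'=0$ says that $\tau$ does not depend on $w$. Hence $T'=V_\nu$ for some measure $\nu\ge0$.

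**The surface of Huynh and Xie.** The same proof works on the surface used in [7]. That surface is the fibrewise compactification $Y$ of a line bundle $\mathcal L$ of positive degree on $E$, with the zero section corresponding to their curve $\mathcal C_\infty$. Let $H$ and $F_x$ now denote the zero section and the fibres of $Y$.

As in [4, 7], give $\mathcal L$ a metric of constant curvature, and take a holomorphic frame $\sigma_0$ of $p^*\mathcal L$. For a suitable $\kappa>0$, the function $\log\|\sigma_0\|+\kappa|z|^2$ is harmonic, so it equals $\operatorname{Re}g$ with $g$ entire. The frame $\sigma=e^{-g}\sigma_0$ satisfies $\|\sigma\|=e^{-\kappa|z|^2}\le1$.

Put $f=h\sigma:\mathbb C\to Y$, with the same $h$ as before. The frame $\sigma$ identifies $p^*Y$ with $\mathbb C\times\mathbb P^1$, so (2) is unchanged. Two estimates need checking.

- The Fubini–Study form of the fibre over $p(z)$ is $\beta$ in the coordinate $\|\sigma(z)\|w$. The bound in (3) therefore becomes $\pi|h|\,\|\sigma\|\le\pi|h|$. So (4) holds for a volume form pulled back from $Y$, and the Lemma follows as before.
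- Within distance $1$ of the circle $|z|=r_n$ we have $\|h\sigma\|\le1$. Cauchy's estimate, in finitely many local trivializations of $\mathcal L$, bounds the derivative of $f$ on that circle independently of $n$. So again $L(r_n)=O(r_n)$.

The rest of Section 3 applies, with masses measured by any Hermitian form on $Y$. Thus $f$ generates every current $sH+V_\nu$ of mass $1$ on $Y$ with $s\ge0$ and $\nu\ge0$.
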